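\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{xmpl}[thm]{Example}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clt}{\mathcal{T}}
\newcommand{\ot}{\otimes}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\prf}{\noindent{\it Proof :}\\}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf Quantum Isometry Groups of Euclidean Buildings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a thick, locally finite, irreducible Euclidean building of dimension at least two has no genuine quantum isometries, and that two such buildings are isomorphic as soon as they are quantum isometric. This allows us to compute the quantum groups which Vaes and Valvekens attached to triangle presentations: all of them are bicrossed products of classical groups. It is also shown that their representation categories are not determined by the order of the presentation, which answers a question of these authors in the negative.
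\end{abstract}

\section{Introduction}
Quantum symmetry groups were first attached to finite sets and graphs (see \cite{wang}, \cite{ban}), and then by Goswami \cite{gos} to Riemannian manifolds, where an action is called isometric if it commutes with the Laplacian. Bhowmick and Goswami \cite{bg} found that the quantum isometry group of a sphere is the classical one. Their argument has two steps. First, the action preserves an eigenspace of the Laplacian which generates the function algebra. Second, the relations saying that these eigenfunctions commute are combined with their images under the antipode, which exchanges rows and columns. The same rigidity is now known for all compact connected Riemannian manifolds \cite{gj}. It holds for some finite graphs and fails for others (see \cite{sch1}, \cite{sch2}), and it fails for regular trees. This article is about Euclidean buildings, the higher dimensional relatives of trees.

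Quantum symmetries of buildings arose in connection with property (T). A triangle presentation $T$ of order $q$ encodes a group $\Gamma_T$ acting simply transitively on the vertices of an $\tilde A_2$-building $\Delta_T$ \cite{cmsz}. Vaes and Valvekens \cite{vv} associated with it a compact quantum group $\IG_T$, and proved that the dual has property (T) when $\Delta_T$ is the Bruhat--Tits building of a commutative local field. Rollier and Vaes \cite{rv} constructed quantum automorphism groups of connected locally finite graphs, and related $\IG_T$ to the quantum symmetries of $\Delta_T$. The quantum group $\IG_T$ is given by generators and relations, and it is shown in \cite{vv} to contain a bicrossed product $\IH_T$ built from the classical automorphisms of $\Delta_T$. The last section of \cite{vv} poses the problem whether the tensor category $\Rep(\IG_T)$ depends only on $q$, and gives numerical evidence for a positive answer in the Bruhat--Tits case. As far as we know, this problem has remained open, and the quantum symmetries have not been determined for any thick irreducible Euclidean building of dimension at least two.

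Let us give the definition with which we work. A building $X$ of type $(W,S)$ is viewed as its set of chambers, with the Weyl distance $\delta:X\times X\to W$ (see \cite{ab}). All our buildings are thick and locally finite, i.e. each panel lies in finitely many chambers and in at least three. For $w\in W$, let $A_w$ be the $0$--$1$ matrix of the relation $\delta(a,b)=w$. The matrices $A_s$, $s\in S$, take the place of the Laplacian. A {\it magic unitary} is a matrix of projections on a nonzero Hilbert space $\clh$ whose rows and columns sum strongly to $1$. A {\it quantum isometry} between buildings $X,Y$ of type $(W,S)$ is a magic unitary $u=(u_{ay})_{a\in X,y\in Y}$ such that
$$A_su=uA_s\qquad(s\in S).$$
The universal $C^*$-algebra generated by the entries of such a matrix for $Y=X$, with the matrix coproduct, is the quantum isometry group $QISO(X)$. It is the edge-coloured version of the quantum automorphism group of \cite{rv} for the chamber graph.

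Our main result (Theorem \ref{main}) is that, if $(W,S)$ is irreducible affine of dimension at least two, the entries of every quantum isometry commute. Nothing is assumed about the automorphisms of the buildings, so the exotic ones are included. We deduce that $\IG_T=\IH_T$ for every $T$ (Theorem \ref{bicrossed}), and that in the Bruhat--Tits case $\Rep(\IG_T)$ determines the building (Theorem \ref{monoidal}). The problem of Vaes and Valvekens thus has a negative answer, already for $q=2$.

Both steps of \cite{bg} have a counterpart in the proof. The generating eigenspace is the space of bounded harmonic functions on a tree (Lemma \ref{central}), and the exchange of rows and columns is Lemma \ref{rowcol}. They cannot suffice, since trees are not rigid. What we add is that a quantum isometry of buildings induces quantum isometries of their wall trees, and that the obstruction to commutativity of these is invariant under the group of projectivities. The idea of using this group for rigidity comes from the classical theory (\cite{leeb}, \cite{kw}, \cite{bcl}).

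For a magic unitary $u$ and bounded functions $f$, we write
$$\alpha_a(f)=\sum_yf(y)u_{ay},\qquad\beta_y(f)=\sum_af(a)u_{ay}.$$
These are $*$-homomorphisms, and their commutative images are called the {\it row} $a$ and the {\it column} $y$. All index sets are countable, so by passing to cyclic subspaces we may take $\clh$ separable when proving commutativity.

\section{Computation of the quantum isometry groups of Euclidean buildings}
\subsection{A commutativity criterion for trees}
Let $\clt,\clt'$ be the sets of edges of two trees whose valencies are bounded and at least $3$. Edges have length one and are identified with their midpoints. We write $d$ for the distance, and $a\sim b$ if $d(a,b)=1$. Let $v=(v_{ay})_{a\in\clt,y\in\clt'}$ be a magic unitary such that
\begin{equation}\label{tree}
v_{ay}v_{bz}=0\quad\mbox{unless}\quad d(a,b)=d(y,z).
\end{equation}
Put
\begin{equation}\label{omega}
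\Omega(a,b,c,e)=\sum_{y,z\in\clt'}v_{ay}v_{bz}v_{cy}v_{ez}.
\end{equation}
By the Cauchy--Schwarz inequality, this sum converges weakly to a contraction. In this subsection we assume:
\begin{quote}
{\bf (I)} There is a group $\Pi$ of automorphisms of the first tree, $2$-transitive on its ends, such that $\Omega(ga,gb,gc,ge)=\Omega(a,b,c,e)$ for all $g\in\Pi$ and $a,b,c,e\in\clt$.
\end{quote}
We may replace $\Pi$ by its closure. By \cite[Lemma 3.1.1]{bm}, the stabilizer of each vertex is then transitive on each sphere around it. Consequently $\Pi$ is transitive on $\clt$, and every geodesic path with an even number of edges is reversed by some element of $\Pi$.

\begin{lmma}\label{central}
Each $\Omega(a,b,c,e)$ commutes with all the entries of $v$. In particular,
\begin{equation}\label{four}
v_{ay}v_{bz}v_{cy}v_{ez}=\Omega(a,b,c,e)\,v_{ay}v_{ez}.
\end{equation}
\end{lmma}
\prf
Write $\Omega=\Omega(a,b,c,e)$ and $R=d(a,b)+d(a,e)$. Given $t\in\clt$, choose $g\in\Pi$ with $ga=t$. Then
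$$v_{ty}\,\Omega\,v_{ty'}=\sum_zv_{ty}v_{gb,z}v_{gc,y}v_{ge,z}v_{ty'},$$
which vanishes by (\ref{tree}) if $d(y,y')>R$.

Let $\cll h(y)=\sum_{y'\sim y}(h(y')-h(y))$ be the Laplacian, on $\clt'$ and likewise on $\clt$. From (\ref{tree}) we get $\sum_{t'\sim t}v_{t'y}=\sum_{y'\sim y}v_{ty'}$. Summing over $y$ shows that $\alpha_t$ maps the degree function to the degree of $t$. Hence $\cll$ sends the function $t\mapsto\alpha_t(h)$ to $t\mapsto\alpha_t(\cll h)$.

Fix $y_0\in\clt'$. Send a flow of size $1$ from $y_0$ through one of its endpoints and a flow of size $-1$ through the other, dividing it equally among the outgoing edges at each vertex. Let $m(y)$ be the flow along $y\ne y_0$, so that $|m(y)|\le2^{-d(y,y_0)}$. Put $h(y_0)=0$, and let $h(y)$ be the sum of $m$ over the edges other than $y_0$ of the geodesic from $y_0$ to $y$. Then $h$ is bounded, $\cll h=0$, and $h$ vanishes only at $y_0$. Moreover, $h(y')-h(y)\to0$ as $y\to\infty$ with $d(y,y')\le R$.

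For unit vectors $\zeta,\zeta'$, the function
$$\psi(t)=\langle[\Omega,\alpha_t(h)]\zeta,\zeta'\rangle=\sum_{d(y,y')\le R}(h(y')-h(y))\langle\Omega v_{ty'}\zeta,v_{ty}\zeta'\rangle$$
is harmonic on $\clt$. The terms with $|h(y')-h(y)|\le\epsilon$ contribute at most $\epsilon$ times the maximal size of a ball of radius $R$, by Cauchy--Schwarz. The finitely many other terms tend to $0$ as $t\to\infty$, because $\sum_t\|v_{ty}\zeta'\|^2=1$. So $\psi$ vanishes at infinity, and $\psi=0$ by the maximum principle. Thus $\Omega$ commutes with $\alpha_t(h)$, and hence with its kernel projection $v_{ty_0}$. Finally, the left side of (\ref{four}) equals $v_{ay}\Omega v_{ez}$.
\qed

\begin{ppsn}\label{criterion}
Under the assumption {\rm(I)}, the entries of $v$ commute.
\end{ppsn}
\prf
Suppose that $v_{ay}$ and $v_{bz}$ do not commute. Then $v_{bz}v_{ay}\ne v_{ay}v_{bz}v_{ay}$, so $L=v_{cy}v_{bz}v_{ay}\ne0$ for some $c\ne a$. We have $d(b,c)=d(b,a)=:k\ge1$. Put $G=\Omega(b,c,b,a)$. By (\ref{four}), $L^*L=Gv_{ay}v_{bz}v_{ay}$, so $G\ne0$.

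Prolong the geodesic from $b$ through $a$ to an edge $x$ such that $m=d(b,x)$ is odd and $m>2k$. This path has $m+1$ edges, so some $g\in\Pi$ reverses it. Let
$$D=\{t\in\clt:\ d(t,b)=m,\ d(t,c)=m-k\}.$$
Now let $y,z\in\clt'$ be arbitrary with $d(y,z)=m$, and let $y_0$ be the unique edge with $d(z,y_0)=k$ and $d(y_0,y)=m-k$. If $d(t,c)=m-k$, inserting $\sum_{y'}v_{cy'}=1$ gives $v_{ty}v_{bz}=v_{ty}v_{cy_0}v_{bz}$. For all other $t$ the right side is zero. Summing over $t$, and arguing in the same way with the row $a$, we get
$$\sum_{t\in D}v_{ty}v_{bz}=v_{cy_0}v_{bz},\qquad J:=v_{bz}v_{xy}=v_{bz}v_{ay_0}v_{xy}.$$
Therefore, by (\ref{four}),
$$\sum_{t\in D}v_{bz}v_{ty}J=v_{bz}v_{cy_0}v_{bz}v_{ay_0}v_{xy}=GJ.$$
We repeat this for $ga$, $gb=x$, $gc$, $gx=b$, with $y$ and $z$ interchanged. By (I) the same operator $G$ appears, and taking adjoints gives $\sum_{t'\in gD}Jv_{t'z}v_{xy}=G^*J$. Hence
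\begin{equation}\label{GG}
GG^*J=\sum_{t\in D,\ t'\in gD}v_{bz}\,(v_{ty}v_{bz}v_{xy}v_{t'z})\,v_{xy}.
\end{equation}
As $c\ne a$, the segment $[b,t]$ leaves $[b,x]$ at a distance $r<k$ from $b$, and $[x,t']$ leaves it at the distance $r$ from $x$. So $d(t,t')=3m-4r>m$ and $v_{ty}v_{t'z}=0$. By (\ref{four}), every bracket in (\ref{GG}) vanishes. Thus $GG^*v_{bz}v_{xy}=0$, and this is also true when $d(y,z)\neq m$. Summing over $y$ and $z$ gives $G=0$, a contradiction.
\qed

\subsection{Wall trees and projectivities}
From now on $(W,S)$ is irreducible affine, acting on a Euclidean space $\IA$ of dimension $n\ge2$ with fundamental chamber $C$. A building $X$ of this type is realized as a proper CAT(0) space, with its complete system of apartments and its visual boundary $\partial X$. When a chamber is used as a point, we mean its barycentre. The CAT(0) distance $\dist(a,b)$ is then a function of $\delta(a,b)$. Since the residues of rank two are thick generalized polygons, the number $q_s+1$ of chambers on a panel depends only on its type $s$. We collect here the geometric facts that will be needed.

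Fix a wall of $\IA$. As $n\ge2$, there is a translation $1\ne\tau\in W$ which preserves this wall and no wall of another direction. Let $\Lambda$ be the finite set of conjugates of $\tau^{\pm1}$. Let $\Xi(X)$ be the compact set of those $\xi\in\partial X$ which, in an apartment identified with $\IA$ by a type-preserving map, are the direction of an element of $\Lambda$. Such a point is interior to a panel of the spherical building at infinity.

For $\xi\in\Xi(X)$, let $\phi_\xi$ move each point towards $\xi$ by the length of $\tau$. Every chamber lies in an apartment having $\xi$ at infinity, and there $\phi_\xi$ is a translation from $W$. So $\phi_\xi$ is a type-preserving map of chamber complexes. Put
$$w_\xi(a)=\delta(a,\phi_\xi a)\in\Lambda.$$
This element records the direction of $\xi$ as seen from the interior of $a$. Since local geodesics are geodesics, we have
\begin{equation}\label{flow}
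w_\xi(\phi_\xi a)=w_\xi(a),\qquad\phi_\xi^ka=b\iff\delta(a,b)=w_\xi(b)^k.
\end{equation}
If $a,b$ lie in an apartment having $\xi$ at infinity and $\delta(a,b)=s\in S$, then $w_\xi(b)=sw_\xi(a)s$. For fixed $a$ and $k$, both $\phi^k_\xi a$ and $w_\xi(a)$ are locally constant in $\xi$. Thus, for $\delta(a,b)=w^k$ with $w\in\Lambda$ and $k\ge1$, the set
$$U(a,b)=\{\xi\in\Xi(X):\phi_\xi^ka=b\}$$
is clopen in $\Xi(X)$. It consists of the endpoints of all rays from $a$ through $b$.

Two points $\xi,\eta\in\Xi(X)$ are {\it opposite} if a geodesic line joins them. The union $P=P(\xi,\eta)$ of these lines is the union of the apartments having $\xi$ and $\eta$ at infinity. It is the product of $\IR^{n-1}$ with a tree, the {\it wall tree} (see \cite[Lemma 3.3]{cc}). The vertices of the tree correspond to the walls of $P$ parallel to $\xi$, and the edges at a vertex correspond bijectively to the chambers on any given panel of that wall. Each chamber of $P$ lies over one edge. The valencies are the numbers $q_s+1$ belonging to two consecutive $\tau$-invariant walls of $\IA$. So all these trees are biregular, with valencies depending only on $\tau$ and the $q_s$. For a chamber $a$,
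\begin{equation}\label{inP}
\xi,\eta\mbox{ are opposite and }a\in P(\xi,\eta)\iff w_\eta(a)=w_\xi(a)^{-1}.
\end{equation}

The angle between opposite points $\xi,\eta$ at $\phi_\xi^ka$ tends to $\pi$ by \cite[II.9.8]{bh}, and it takes finitely many values. Hence $\phi_\xi^ka\in P$ for large $k$. On $P$, the maps $\phi_\xi$ and $\phi_\eta$ are mutually inverse translations. We can therefore define a type-preserving retraction $\rho:X\to P$ by $\rho(a)=\phi_\eta^k\phi_\xi^ka$ for large $k$. It commutes with $\phi_\xi$ and preserves $w_\xi$. Let $\pi_\xi(a)$ be the edge under $\rho(a)$, and let $N(w,x)$ be the number of $w$-invariant walls of $\IA$ separating $C$ from $xC$. Any two chambers of $P$ lie in an apartment of $P$, so
\begin{equation}\label{treedist}
d(\pi_\xi a,\pi_\xi b)=N\big(w_\xi(a),\delta(\phi_\xi^ka,\phi_\xi^kb)\big)\quad\mbox{whenever }\phi_\xi^ka,\ \phi_\xi^kb\in P.
\end{equation}
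In particular, this number does not depend on $\eta$, and by (\ref{inP}) it is locally constant in $\xi$. We may thus regard the set of edges as a quotient $\clt_\xi$ of $X$ which depends on $\xi$ alone.

For opposite $\xi,\eta$, the {\it perspectivity} $\clt_\xi\to\clt_\eta$ sends $\pi_\xi(p)$ to $\pi_\eta(p)$ for $p\in P(\xi,\eta)$. The composites of perspectivities leading from $\clt_\xi$ to itself form the {\it group of projectivities} $\Pi_\xi$, a group of automorphisms of the tree. The building at infinity is thick and irreducible of rank at least two, so Knarr's theorem applies (\cite[Theorem 3.14]{kw}; see \cite[\S4.3]{str} for the present formulation):
\begin{equation}\label{knarr}
\Pi_\xi\mbox{ is $2$-transitive on the ends of }\clt_\xi.
\end{equation}

\begin{lmma}\label{nofold}
If $\delta(a,b)=s\in S$ and $w_\xi(b)=sw_\xi(a)s$, then $\delta(\rho a,\rho b)=s$.
\end{lmma}
\prf
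We have only to exclude $\rho a=\rho b$. In that case $w=w_\xi(a)=w_\xi(b)$ commutes with $s$, and $\delta(a,c)=\delta(b,c)=w^k$ for $c=\phi_\xi^ka=\phi_\xi^kb$ with $k$ large. The wall of $s$ is $w$-invariant, so it does not separate $C$ from $w^kC$. Hence $sw^k$ is longer than $w^k$, which forces $\delta(b,c)=sw^k$, a contradiction.
\qed

\subsection{The induced quantum isometries of wall trees}
Let $u$ be a quantum isometry between $X$ and $Y$. We begin by observing that a function of the distance from $c$, evaluated on any column, belongs to the row $c$.

\begin{lmma}\label{rowcol}
For $c\in X$, $y\in Y$ and $f\in\ell^\infty(W)$,
\begin{equation}\label{rc}
\beta_y\big(f(\delta(\cdot,c))\big)=\alpha_c\big(f(\delta(y,\cdot))\big).
\end{equation}
Moreover, $u_{ay}u_{cz}=0$ unless $\delta(a,c)=\delta(y,z)$, and $X,Y$ have the same parameters $q_s$. In the definition of a quantum isometry, the condition on the column sums follows from the other conditions.
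\end{lmma}
\prf
For a reduced word $w=s_1\cdots s_k$ we have $A_w=A_{s_1}\cdots A_{s_k}$. So $u$ intertwines all the $A_w$, that is,
$$\sum_{a:\,\delta(a,c)=w}u_{ay}=\sum_{z:\,\delta(y,z)=w}u_{cz}.$$
Summing over $w$ shows that the column sums are $1$ if the row sums are. The identity then gives (\ref{rc}) and the orthogonality relation. Summing it over $y$ for $w=s$ gives the equality of the parameters.
\qed

Next we let the row $c$ go to infinity. Points of $\Xi(Y)$ will be denoted by $\xi',\eta'$, and $\overline Y=Y\cup\partial Y$ is the closure of the set of chambers in the visual compactification.

\begin{lmma}\label{measure}
For $\xi\in\Xi(X)$ there is a spectral measure $E_\xi$ on $\Xi(Y)$ such that $\alpha_{c_j}(f)\to\int f\,dE_\xi$ strongly for all $f\in C(\overline Y)$ and all sequences of chambers $c_j\to\xi$. If $w\in\Lambda$, $k\geq 1$, $\delta(y,z)=w^k$ and $f\in\ell^\infty(X)$, then
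\begin{align}
E_\xi(\{\xi':w_{\xi'}(y)=w\})&=\beta_y(1_{\{w_\xi=w\}}),\label{E1}\\
E_\xi(U(y,z))\,\beta_z(f)&=\beta_y(f\circ\phi_\xi^k)\,E_\xi(U(y,z)).\label{E2}
\end{align}
\end{lmma}
\prf
The functions $B_{yz}=\dist(y,\cdot)-\dist(z,\cdot)$, $y,z\in Y$, extend continuously to $\overline Y$. They separate the points of $\partial Y$, since Busemann functions of distinct points have unbounded difference. Together with the constants and the finitely supported functions, they therefore generate $C(\overline Y)$. Define $B_{ab}$ on $\overline X$ in the same way.

By (\ref{rc}), $u_{ay}$ is dominated by $\alpha_c(1_{\{\dist(y,\cdot)=\dist(a,c)\}})$, and similarly for $u_{bz}$. So for continuous $g$,
\begin{equation}\label{bus}
u_{ay}\,\alpha_c(g\circ B_{yz})\,u_{bz}=g(B_{ab}(c))\,u_{ay}u_{bz}.
\end{equation}
For fixed $b,y,z$, only finitely many $a$ give a nonzero term. Hence $\alpha_c(B_{yz})u_{bz}$ converges as $c\to\xi$, and as $\sum_bu_{bz}=1$, $\alpha_c(B_{yz})$ converges strongly. Also $u_{cy}\to0$ strongly. Thus $\alpha_c$ converges pointwise strongly on $C(\overline Y)$ to a representation of $C(\partial Y)$. Let $E_\xi$ be its spectral measure.

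The identity (\ref{bus}) passes to the limit, and then to bounded Borel functions $g$. Now $B_{yz}(\xi')=\dist(y,z)$ exactly when the ray from $y$ to $\xi'$ passes through $z$. For $\delta(y,z)=w^k$, taking for $g$ the indicator function of this value, we get
$$u_{ay}E_\xi(U(y,z))u_{bz}=\begin{cases}u_{ay}u_{bz}&\mbox{if }b=\phi_\xi^ka,\\0&\mbox{otherwise.}\end{cases}$$
This proves (\ref{E2}). Summing over $b$, then over $z$ with $\delta(y,z)=w^k$, and then over $a$, gives (\ref{E1}). Finally, summing (\ref{E1}) over $w$ shows that $E_\xi(\Xi(Y))=1$.
\qed

For $t\in\clt_\xi$ and $y\in Y$, put
$$v^\xi_{ty}=\beta_y(1_{\pi_\xi^{-1}(t)}).$$
We decompose $\clh$ as a direct integral over $\Xi(Y)$ with respect to $E_\xi$.

\begin{lmma}\label{fibre}
The projections $v^\xi_{ty}$ commute with $E_\xi$. For almost every $\xi'$, the fibre $v^\xi_{ty}(\xi')$ depends only on $t$ and $\pi_{\xi'}(y)$, and these fibres form a magic unitary indexed by $\clt_\xi\times\clt_{\xi'}$ which satisfies {\rm(\ref{tree})}.
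\end{lmma}
\prf
Choose $\eta$ opposite to $\xi$, and put $e_{py}=\beta_y(1_{\rho^{-1}(p)})$ for $p\in P(\xi,\eta)$. By (\ref{flow}), $\rho^{-1}(p)$ is the increasing union of the sets $\{a:\delta(a,c_k)=w_\xi(p)^k\}$, where $c_k=\phi_\xi^kp$. By (\ref{rc}), $e_{py}$ is then the strong limit of a sequence of projections, the $k$-th of which lies in the row $c_k$. As $c_k\to\xi$ and rows are commutative, Lemma \ref{measure} shows that $e_{py}$ commutes with $E_\xi$. So does $v^\xi_{ty}=\sum_{\pi_\xi p=t}e_{py}$.

In almost every fibre $\xi'$, the following hold for all choices of the indices.
\begin{enumerate}
\item[(a)] The $e_{py}$ are projections and $\sum_pe_{py}=1$.
\item[(b)] $e_{py}=0$ unless $w_\xi(p)=w_{\xi'}(y)$.
\item[(c)] $e_{py}=e_{\phi_\xi p,\,\phi_{\xi'}y}$.
\item[(d)] If $\delta(y,y')=s\in S$ and $w_{\xi'}(y')=sw_{\xi'}(y)s$, then $e_{py}e_{p'y'}=0$ unless $\delta(p,p')=s$.
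\end{enumerate}
Here (b) comes from (\ref{E1}) and (c) from (\ref{E2}). For (d), we discard the null set on which a product vanishing on $\clh$ has a nonzero fibre. A nonzero product then yields chambers $a,b$ with $\rho a=p$, $\rho b=p'$ and $\delta(a,b)=s$, and by (b) we can apply Lemma \ref{nofold} to them.

We work in such a fibre. Suppose that $e_{py}e_{p'y'}\ne0$. We claim that
$$d(\pi_\xi p,\pi_\xi p')=d(\pi_{\xi'}y,\pi_{\xi'}y').$$
By (c), we may assume that $y,y'$ lie in an apartment of some $P(\xi',\eta')$. Join them there by a minimal gallery, and insert the sums (a) for its chambers between $e_{py}$ and $e_{p'y'}$. By (d), a nonzero term gives a gallery of the same reduced type from $p$ to $p'$. So $\delta(p,p')=\delta(y,y')$, and the claim follows from (b) and (\ref{treedist}).

The claim says that $v_{ty}:=v^\xi_{ty}(\xi')$ satisfies (\ref{tree}). The case of distance zero shows that $v_{ty}$ depends only on $\pi_{\xi'}y$, so we now let $y$ run over $\clt_{\xi'}$. The column sums are $1$, and the row sums $r_t$ are projections. Every edge of $\clt_\xi$ or $\clt_{\xi'}$ has the same number $\nu$ of neighbours, and
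$$\sum_{t\sim t_0}v_{t_0y}r_tv_{t_0y}=\sum_{y'\sim y}\sum_tv_{t_0y}v_{ty'}v_{t_0y}=\nu\,v_{t_0y}.$$
Hence $r_t\ge v_{t_0y}$ for $t\sim t_0$ and all $y$, i.e. $r_t\ge r_{t_0}$. So $r_t$ is independent of $t$. It dominates all the entries, and therefore equals $1$.
\qed

For ${\bf t}=(t_1,\dots,t_4)\in\clt_\xi^4$, let $\Omega_\xi({\bf t})$ be the operator on $\clh$ whose fibres are given by (\ref{omega}). This field is measurable, since the sets $\{\xi':\pi_{\xi'}y=\pi_{\xi'}z\}$ are clopen.

\begin{lmma}\label{holonomy}
Let $\xi,\eta$ be opposite, and identify $\clt_\xi$ with $\clt_\eta$ by the perspectivity. Then $\Omega_\xi({\bf t})=\Omega_\eta({\bf t})$.
\end{lmma}
\prf
Write $P=P(\xi,\eta)$. Fix $y\in Y$, $t_0\in\clt_\xi$ and $k\ge1$, and put $R=d(t_0,t_1)+d(t_1,t_2)$. Consider the compact open subset
\begin{equation}\label{Ok}
O_k=\bigsqcup_{w\in\Lambda}\ \bigsqcup_{z:\,\delta(y,z)=w^k}U(y,z)\times\{\eta':w_{\eta'}(z)=w^{-1}\}
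\end{equation}
of $\Xi(Y)^2$. Let $(\xi_0',\eta_0')\in O_k$ and $z=\phi^k_{\xi_0'}y$, so that $z\in P(\xi_0',\eta_0')$. Choose a finite set $Z\ni z$ of chambers of $P(\xi_0',\eta_0')$, consisting of one chamber over each edge of the ball of radius $R$ around the edge of $z$. Let $U\times V$ be any clopen rectangle contained in the neighbourhood of $(\xi_0',\eta_0')$ on which $\phi_{\xi'}^ky$, and $w_{\xi'}(x)$, $w_{\eta'}(x)$ for $x\in Z$, keep their values.

For $(\xi',\eta')\in U\times V$ we have $Z\subset P(\xi',\eta')$ by (\ref{inP}), and the mutual distances of the edges under $Z$ are unchanged by (\ref{treedist}). All balls of radius $R$ have the same size, so $Z$ still represents the ball around the edge of $z$, both in $\clt_{\xi'}$ and in $\clt_{\eta'}$. By (\ref{tree}), it follows that on the range of $E_\xi(U)$,
\begin{equation}\label{poly}
v^\xi_{t_0z}\,\Omega_\xi({\bf t})=v^\xi_{t_0z}\sum_{x,x'\in Z}v^\xi_{t_1x}v^\xi_{t_2x'}v^\xi_{t_3x}v^\xi_{t_4x'}.
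\end{equation}
The same formula holds for $\eta$ on the range of $E_\eta(V)$.

Put $J=E_\xi(U)E_\eta(V)$. For $x\in Z$, (\ref{E1}) gives $w\in\Lambda$ with
$$E_\xi(U)\le\beta_x(1_{\{w_\xi=w\}}),\qquad E_\eta(V)\le\beta_x(1_{\{w_\eta=w^{-1}\}}).$$
By (\ref{inP}), $E_\xi(U)\beta_x(f)E_\eta(V)$ therefore depends only on the restriction of $f$ to $P$. There $\pi_\xi=\pi_\eta$, so
$$v^\xi_{tx}J=E_\xi(U)v^\xi_{tx}E_\eta(V)=E_\xi(U)v^\eta_{tx}E_\eta(V)=Jv^\eta_{tx}\qquad(x\in Z,\ t\in\clt_\xi).$$
With (\ref{poly}), this gives $v^\xi_{t_0z}\Omega_\xi({\bf t})J=Jv^\eta_{t_0z}\Omega_\eta({\bf t})=v^\xi_{t_0z}J\Omega_\eta({\bf t})$. Since $v^\xi_{t_0z}=v^\xi_{t_0y}$ on the range of $E_\xi(U)$, we obtain
\begin{equation}\label{JJ}
v^\xi_{t_0y}\big(\Omega_\xi({\bf t})J-J\Omega_\eta({\bf t})\big)=0.
\end{equation}

By compactness, $O_k$ is a finite disjoint union of such rectangles. Since $E_\xi(U)E_\eta(V)$ is additive in each variable, the sum $J_k$ of the corresponding operators $J$ can be computed from the partition (\ref{Ok}) instead. By (\ref{E1}), (\ref{E2}) and (\ref{inP}),
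\begin{align*}
J_k&=\sum_{w,z}E_\xi(U(y,z))\,\beta_z(1_{\{w_\eta=w^{-1}\}})\\
&=\sum_w\beta_y(1_{\{w_\eta=w^{-1}\}}\circ\phi_\xi^k)\,\beta_y(1_{\{w_\xi=w\}})=\beta_y(1_P\circ\phi_\xi^k).
\end{align*}
Every chamber is eventually moved into $P$, so $J_k\to1$ strongly. Hence (\ref{JJ}) holds with $J=1$, and it remains to sum over $t_0$.
\qed

We can now prove the main result.

\begin{thm}\label{main}
Let $X,Y$ be thick, locally finite Euclidean buildings of the same irreducible type and of dimension at least two. The entries of any quantum isometry between $X$ and $Y$ commute. Consequently, a quantum isometry exists only if there is a type-preserving isomorphism between $X$ and $Y$, and $QISO(X)=C_0({\rm Aut}(X))$, where ${\rm Aut}(X)$ is the group of type-preserving automorphisms.
\end{thm}
\prf
By Lemma \ref{holonomy}, $\Omega_\xi(g{\bf t})=\Omega_\xi({\bf t})$ for $g\in\Pi_\xi$. These are countably many identities, so they hold in almost every fibre. By (\ref{knarr}), Lemma \ref{fibre} and Proposition \ref{criterion},
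\begin{equation}\label{wallcomm}
\mbox{for each }\xi\in\Xi(X),\mbox{ the projections }v^\xi_{ty}\ (t\in\clt_\xi,\ y\in Y)\mbox{ commute.}
\end{equation}
This is true whichever wall of $\IA$ was used to define $\Xi(X)$.

We show that the columns $y$ and $y'$ commute, by induction on the length $m$ of a minimal gallery $y=y_0,\dots,y_m=y'$. The case $m=0$ is clear. Let $m\ge1$, and consider $u_{ay}$ and $u_{a'y'}$. If $\delta(a,a')\ne\delta(y,y')$, they are orthogonal. Otherwise there is a gallery $a=a_0,\dots,a_m=a'$ of the same type, lying in an apartment $\Sigma$. Let $Q$ and $Q'$ be the sets of chambers on the first and on the last panel which it crosses, and let $M,M'$ be the walls of $\Sigma$ through these panels.

By (\ref{rc}) with $c=a$, we have $\beta_y(1_Q)=\beta_{y_1}(1_Q)$. By induction, this projection commutes with both the columns $y$ and $y'$. The same is true of $\beta_{y'}(1_{Q'})=\beta_{y_{m-1}}(1_{Q'})$. If $f1_Q=1_{\{a\}}$ and $f'1_{Q'}=1_{\{a'\}}$, then
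$$u_{ay}=\beta_y(1_Q)\beta_y(f),\qquad u_{a'y'}=\beta_{y'}(1_{Q'})\beta_{y'}(f').$$
So it is enough to find such $f,f'$ for which $\beta_y(f)$ and $\beta_{y'}(f')$ commute.

If $M$ and $M'$ are parallel or equal, choose $\tau$ and $\xi$ so that $\xi$ lies at infinity of both. Then $\pi_\xi$ is injective on $Q$ and on $Q'$. We take for $f,f'$ the indicator functions of the fibres of $\pi_\xi$ through $a,a'$, and apply (\ref{wallcomm}).

Otherwise $M$ and $M'$ cross, and some chamber $c$ of $\Sigma$ lies on the same side of $M$ as $a$ and on the same side of $M'$ as $a'$. Then $a$ is the unique chamber of $Q$ nearest to $c$, and $a'$ is the unique such chamber of $Q'$. We take for $f,f'$ the indicator functions of $\{b:\delta(b,c)=\delta(a,c)\}$ and $\{b:\delta(b,c)=\delta(a',c)\}$. By (\ref{rc}), both $\beta_y(f)$ and $\beta_{y'}(f')$ lie in the row $c$, so they commute. This completes the induction.

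A character of the $C^*$-algebra generated by the entries takes the value $1$ on some $u_{bz}$. After multiplication by $u_{bz}$, all row and column sums become finite. So the character sends $u$ to the matrix of a bijection preserving $\delta$. Conversely, every such matrix is a quantum isometry. The last assertions follow.
\qed

\begin{rmrk}\rm
The theorem fails in dimension one. If $g,h$ are nontrivial type-preserving automorphisms of a thick regular tree with disjoint supports, and $p,p'$ are noncommuting projections, then $1+(g-1)\ot p+(h-1)\ot p'$ is a quantum isometry with noncommuting entries (this construction is from \cite{sch2}). It therefore fails also for reducible buildings having such a tree as a factor.
\end{rmrk}

\section{Quantum groups of triangle presentations}
We recall the setting of \cite{cmsz} and \cite{vv}. A triangle presentation of order $q\ge2$ on a finite set $F$ is a subset $T\subset F^3$, invariant under cyclic permutations, with the following two properties. For $a,b\in F$ there is at most one $c$ with $(a,b,c)\in T$, and we write $a\to b$ if there is one. The relation $\to$ is the incidence relation of a projective plane of order $q$; in particular $|F|=q^2+q+1$.

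The Cayley graph of $\Gamma_T=\langle F\mid abc=e,\ (a,b,c)\in T\rangle$ is the $1$-skeleton of a thick $\tilde A_2$-building $\Delta_T$, and for $a,b,c\in F$ one has $abc=e$ only if $(a,b,c)\in T$. We orient the edges from $x$ to $xa$. Types of vertices are given by the homomorphism $\Gamma_T\to\mathbb{Z}/3$ sending $F$ to $1$. Let $K_T$ be the compact group of orientation-preserving automorphisms of $\Delta_T$ which fix $e$.

The algebra $C(\IG_T)$ is the universal $C^*$-algebra generated by the entries of a unitary $F\times F$ matrix $U_T$ whose third tensor power fixes the vector $1_T\in(\IC^F)^{\ot3}$. The link between $\IG_T$ and quantum symmetries of $\Delta_T$ is due to \cite{vv} and \cite{rv}. We need a version with two presentations and with phases, which we prove directly.

Let $T\subset F^3$ and $T'\subset F'^3$ have the same order $q$, and let $\omega:F^3\to\IC$ satisfy $|\omega|=1_T$. Suppose that $U=(U_{ab})_{a\in F,b\in F'}$ is a unitary matrix of operators on $\clh\ne0$ such that
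\begin{equation}\label{link}
\sum_{(b_1,b_2,b_3)\in T'}U_{a_1b_1}U_{a_2b_2}U_{a_3b_3}=\omega_{a_1a_2a_3}\,1\qquad(a_1,a_2,a_3\in F).
\end{equation}

\begin{lmma}\label{partial}
The matrix $\overline U=(U_{ab}^*)$ is unitary, and $(U_{ab}U_{ab}^*)$ and $(U_{ab}^*U_{ab})$ are magic unitaries.
\end{lmma}
\prf
Define $L:\IC^F\to\IC^F\ot\IC^F$ by $L\delta_a=\sum_{i,j}\omega_{aij}\delta_i\ot\delta_j$, and $L'$ likewise from $1_{T'}$. Then $L^*L$ and $L'^*L'$ are equal to $q+1$. Multiplying (\ref{link}) on the left by $U_{a_1b}^*$ and summing over $a_1$ gives $U_{13}U_{23}(L'\ot1)=(L\ot1)\overline U$. So $\overline U$ is an isometry. The diagonal entries of the projection $\overline U\,\overline U^*$ add up to $\sum_{a,b}U_{ab}^*U_{ab}=|F|$, so this projection is $1$.

Let $M_a=(\omega_{jai})_{j,i}$, define $M_b'$ likewise from $1_{T'}$, and put $Z_a=\sum_bM_b'\ot U_{ab}$. Then (\ref{link}) reads $UZ_a\overline U^*=M_a\ot1$, whence
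\begin{equation}\label{square}
Z_{a_1}Z_{a_2}^*Z_{a_3}Z_{a_4}^*=U^*(M_{a_1}M_{a_2}^*M_{a_3}M_{a_4}^*\ot1)U.
\end{equation}
The trace of $M_{a_1}M_{a_2}^*M_{a_3}M_{a_4}^*$ is $\sum\omega_{ja_1i}\,\overline{\omega_{ka_2i}}\,\omega_{ka_3l}\,\overline{\omega_{ja_4l}}$. In a nonzero term, both $i$ and $l$ are incident with both $j$ and $k$. So $j=k$ or $i=l$, and the term equals $1$. There are $\delta_{a_1a_2}\delta_{a_3a_4}(1+q\delta_{a_1a_3})$ terms with $j=k$, and $\delta_{a_1a_4}\delta_{a_2a_3}(1+q\delta_{a_1a_2})$ terms with $i=l$. Both conditions hold for $q+1$ terms if all the $a_r$ coincide, and for none otherwise. The trace is thus
$$\delta_{a_1a_2}\delta_{a_3a_4}+\delta_{a_1a_4}\delta_{a_2a_3}+(q-1)\delta_{a_1a_2}\delta_{a_2a_3}\delta_{a_3a_4},$$
and the same formula holds for the $M_b'$.

As $\overline U$ is unitary, $({\rm Tr}\ot{\rm id})(U^*(M\ot1)U)={\rm Tr}(M)$. Apply ${\rm Tr}\ot{\rm id}$ to (\ref{square}) with all $a_r=a$. Writing $p_{ab}=U_{ab}U_{ab}^*$, we get $2+(q-1)\sum_bp_{ab}^2=q+1$. So $\sum_bp_{ab}^2=1=\sum_bp_{ab}$, and the positive contractions $p_{ab}$ are projections. Hence so are the $U_{ab}^*U_{ab}$. The row and column sums are $1$ since $U$ and $\overline U$ are unitary.
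\qed

Let $\lambda$ be the left regular representation of $\Gamma_{T'}$, and let $\epsilon_y$ be the projection onto $\IC\delta_{y^{-1}}\subset\ell^2(\Gamma_{T'})$. By Lemma \ref{partial}, the operators $R_a=\sum_bU_{ab}\ot\lambda_b$ are unitary. For $(a_1,a_2,a_3)\in T$, write the unitary $R_{a_1}R_{a_2}R_{a_3}$ as $\sum_gc_g\ot\lambda_g$. Then $\sum_g c_g^*c_g=1$, while $c_e=\omega_{a_1a_2a_3}$ by (\ref{link}). So this unitary is the scalar $\omega_{a_1a_2a_3}$. Hence $\theta_a={\rm Ad}\,R_a$ defines an action $\theta$ of $\Gamma_T$, and we can put
$$u_{xy}=\theta_x(1\ot\epsilon_y)\qquad(x\in\Gamma_T,\ y\in\Gamma_{T'}).$$
Let $\clh_0\subset\clh\ot\ell^2(\Gamma_{T'})$ be the subspace belonging to the vertices of type $0$. The range of $u_{xy}$ lies in $\clh_0$ if $x$ and $y$ have the same type, and is orthogonal to $\clh_0$ otherwise.

\begin{lmma}\label{vertex}
The restrictions of the $u_{xy}$ to $\clh_0$ commute, and there is an orientation-preserving isomorphism between $\Delta_T$ and $\Delta_{T'}$.
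\end{lmma}
\prf
We have $\sum_yu_{xy}=1$ and $u_{ay}=\sum_bp_{ab}\ot\epsilon_{yb^{-1}}$ for $a\in F$. Applying $\theta_x$, we see that the rows $x$ and $xa$ commute, that $u_{xy}u_{xa,y'}=0$ unless $y'\in yF'$, and that
\begin{equation}\label{edge}
u_{xy}u_{xa,yb}=\theta_x(p_{ab}\ot\epsilon_y).
\end{equation}
For chambers $c=(x_0,x_1,x_2)$ and $c'=(y_0,y_1,y_2)$, with vertices indexed by type, put $\hat u_{cc'}=u_{x_0y_0}u_{x_1y_1}u_{x_2y_2}$. These are projections on $\clh_0$, and $\sum_{c'}\hat u_{cc'}=1$.

Let $(x,x')$ and $(y,y')$ be oriented edges of the same type, and consider the $(q+1)\times(q+1)$ block of $\hat u$ formed by the chambers containing them. Each of its rows sums to $u_{xy}u_{x'y'}$. The entries of each column are mutually orthogonal, by (\ref{edge}) applied at $x'$ and Lemma \ref{partial}. So each column sum is at most $u_{xy}u_{x'y'}$, and comparing the totals gives equality. This means that $(1+A_s)\hat u=\hat u(1+A_s)$ for all $s$. By Lemma \ref{rowcol}, $\hat u$ is a quantum isometry. On $\clh_0$, each $u_{xy}$ is a sum of its entries, so Theorem \ref{main} gives both assertions.
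\qed

The group of orientation-preserving automorphisms of $\Delta_T$ is $G=K_T\Gamma_T$, so $\Gamma_T$ acts on $K_T\cong G/\Gamma_T$. Let $\chi_{xy}\in C(K_T)$ be the indicator function of $\{k:ky=x\}$. The canonical unitaries $\gamma_x$ of the full crossed product $C(K_T)\rtimes\Gamma_T$ satisfy
\begin{equation}\label{cov}
\gamma_x\,\chi_{x'y'}\,\gamma_x^*=\sum_y\chi_{xy}\,\chi_{xx',yy'}.
\end{equation}
This crossed product, with the fundamental representation $(\chi_{ab}\gamma_a)_{a,b\in F}$, is the bicrossed product $\IH_T$ of the matched pair $(\Gamma_T,K_T)$ considered in \cite{vv}.

\begin{thm}\label{bicrossed}
For every triangle presentation $T$, the map $(U_T)_{ab}\mapsto\chi_{ab}\gamma_a$ extends to an isomorphism $C(\IG_T)\cong C(K_T)\rtimes\Gamma_T$. That is, $\IG_T=\IH_T$.
\end{thm}
\prf
By (\ref{cov}), $\chi_{ab}\gamma_a=\gamma_a\chi_{a^{-1},b^{-1}}$ and $\chi_{xy}\gamma_x\,\chi_{x'y'}\gamma_{x'}=\chi_{xy}\chi_{xx',yy'}\gamma_{xx'}$. So the $\chi_{ab}\gamma_a$ form a unitary matrix, satisfy (\ref{link}) with $T'=T$ and $\omega=1_T$, and generate the crossed product. The map thus extends to a surjection, as was known from \cite{vv}. We construct a left inverse.

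Represent $C(\IG_T)$ faithfully on $\clh$ and take $U=U_T$ above. Now $R$ is a representation of $\Gamma_T$. Write $R_x=\sum_yw_{xy}\ot\lambda_y$, a finite sum with $w_{xy}\in C(\IG_T)$. Then $w_x=\sum_yw_{xy}$ is a unitary representation of $\Gamma_T$. By Lemma \ref{vertex}, $u_{xy}=R_x(1\ot\epsilon_y)R_x^*$ commutes with $u_{ee}=1\ot\epsilon_e$. Expanding this, we find $w_{xy}w_{xz}^*=0$ for $z\ne y$, and
$$u_{xy}u_{ee}=r_{xy}\ot\epsilon_e,\qquad\mbox{where }r_{xy}=w_{xy}w_{xy}^*.$$
In particular $w_{xy}=r_{xy}w_x$. The $r_{xy}$ are commuting projections with $r_{ee}=1$. By Theorem \ref{main}, applied to $\hat u$ on the range of $u_{ee}$, each character of the algebra they generate is given by an element of $K_T$. So $\chi_{xy}\mapsto r_{xy}$ defines a $*$-homomorphism on $C(K_T)$.

The relation $R_{xx'}=R_xR_{x'}$ gives $r_{xx',z}=\sum_yr_{xy}\,w_xr_{x',y^{-1}z}w_x^*$. Hence
$$r_{xy}\,r_{xx',yy'}=r_{xy}\,w_xr_{x'y'}w_x^*.$$
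Summing over $y$ shows that $r$ and $w$ satisfy (\ref{cov}). We obtain a $*$-homomorphism $C(K_T)\rtimes\Gamma_T\to C(\IG_T)$ sending $\chi_{ab}\gamma_a$ to $r_{ab}w_a=w_{ab}=U_{ab}$, as required.
\qed

\begin{rmrk}\rm
It follows that the dual of $\IG_T$ has property (T) for every $T$, without the Bruhat--Tits assumption made in \cite{vv}. Indeed, $G$ contains the property (T) group $\Gamma_T$ \cite{zuk} as a cocompact lattice. By \cite{vv}, $\Rep(\IH_T)$ is the category attached in \cite{av} to the pair $K_T<G$, which has property (T) when $G$ does. For quantum groups of Kac type, this is equivalent to property (T) of the dual.
\end{rmrk}

In \cite{bg}, an isospectral deformation of a manifold is shown to produce a deformation of its quantum isometry group. The buildings $\Delta_T$ of a given order all have the same Hecke algebra, and the problem of \cite{vv} asks whether their quantum groups are deformations of each other, in the sense of (unitary) monoidal equivalence. The next theorem answers it.

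\begin{thm}\label{monoidal}
Let $T,T'$ be triangle presentations.
\begin{enumerate}
\item[(i)] There is a monoidal equivalence $\Rep(\IG_{T'})\to\Rep(\IG_T)$ sending $U_{T'}$ to $U_T$ and $1_{T'}$ to $1_T$ if and only if there is an orientation-preserving isomorphism $\Delta_{T'}\cong\Delta_T$.
\item[(ii)] Suppose that $\Delta_T,\Delta_{T'}$ are Bruhat--Tits buildings of local fields. Then $\IG_T$ and $\IG_{T'}$ are monoidally equivalent if and only if $\Delta_T\cong\Delta_{T'}$.
\end{enumerate}
\end{thm}
\prf
The carrier space of a tensor word in $U_T,\overline{U_T}$ has a basis consisting of the edge paths in $\Delta_T$ which start at $e$ and have a prescribed sequence of orientations. By Tannaka--Krein duality \cite{wor}, the intertwiners between such words are spanned by composites of the following elementary maps and their adjoints: at a given position of the path, insert the sum of all oriented triangles, or the sum of all back-and-forth steps of a given orientation. These maps are defined by the pointed oriented graph alone.

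An orientation-preserving isomorphism of the buildings can be assumed to fix $e$. It then conjugates each elementary map for $T'$ into the corresponding one for $T$, and so gives a monoidal equivalence as in (i). Reversing the triples of $T$ reverses the orientation of $\Delta_T$, and replaces $U_T$ by $\overline{U_T}$ without changing $\IG_T$. This proves both ``if'' parts.

Conversely, let $\Psi:\Rep(\IG_{T'})\to\Rep(\IG_T)$ be a monoidal equivalence, and put $V=\Psi(U_{T'})$. Both quantum groups are of Kac type by Lemma \ref{partial}, so $\dim V=|F'|$. By \cite[Theorem 3.9]{bdv}, there is a unitary matrix $U$ over a nonzero $C^*$-algebra, from $\IC^{F'}$ to the carrier of $V$, whose third tensor power maps $1_{T'}\ot1$ to $\Psi(1_{T'})\ot1$. In the case (i) this is (\ref{link}) with $\omega=1_T$, and Lemma \ref{vertex} applies.

In the case (ii), realize $V$ inside a finite direct sum of words. The elementary maps preserve the endpoint of a path and commute with the action of $K_T$ on paths. So the carrier of $V$ is graded by the vertices of $\Delta_T$, with $K_T$-invariant multiplicities. As $V$ generates the category, this grading is not concentrated at $e$. The orbits of $K_T$ are the sets of vertices at a given vector distance from $e$. Apart from $\{e\}$, $F$ and $F^{-1}$, they all have more than $|F|$ elements. Hence $|F'|\ge|F|$, and equality holds by symmetry. So the carrier of $V$ has an orthonormal basis whose degrees are exactly the elements of $F$, or exactly those of $F^{-1}$. Reversing $T$ if necessary, we assume the former.

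The invariant vector $\omega=\Psi(1_{T'})$ of $V^{\ot3}$ has degree $e$, so in this basis it is supported on $T$. Its component of index $(a,b,c)$ is carried by the concatenations of three paths with successive endpoints $a$, $ab$, $e$. Now $\omega$ is fixed by $K_T$, which is transitive on the chambers containing $e$. So $|\omega|$ is constant on $T$. Since $\|\omega\|^2=|T'|=|T|$, we get $|\omega|=1_T$. Thus $U$ satisfies (\ref{link}), and Lemma \ref{vertex} gives $\Delta_T\cong\Delta_{T'}$.
\qed

\begin{xmpl}\rm
By \cite[II, Theorem 1]{cmsz}, there are triangle presentations $T,T'$ of order $2$ whose buildings are those of $PGL_3(\mathbb{Q}_2)$ and $PGL_3(\mathbb{F}_2((t)))$; both are tabulated in \cite{vv}. These buildings are not isomorphic, since their projective planes at infinity are defined over non-isomorphic fields. By Theorem \ref{monoidal}, $\Rep(\IG_T)$ and $\Rep(\IG_{T'})$ are not equivalent, although the orders agree.
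\end{xmpl}

\begin{rmrk}\rm
The case of crossing walls in the proof of Theorem \ref{main} works in every building, whereas parallel walls required flat strips. We do not know whether the theorem holds for hyperbolic buildings all of whose rank two residues are finite.
\end{rmrk}

\end{document}
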